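\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Heights on flag varieties via ruled surfaces]{Heights on flag varieties over function fields via ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a principal bundle under a connected reductive group $G$ on a curve in characteristic zero, and let $X$ be the generic fiber of a flag bundle $F/P$. Fan, Luo and Qu proved that the height filtration of $X$ consists of explicit unions of Schubert cells attached to the canonical reduction of $F$.

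We give a short proof of this theorem. An intersection computation on a ruled surface gives an exact formula for the height of a point in a Bruhat cell, as a main term plus non-negative error terms. The Nakai--Moishezon criterion, on the same surfaces, makes the error terms small on a dense set. The proof uses no asymptotic slopes, no Demazure modules and no semistability of associated vector bundles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%----------------------------------------
\section{Introduction}
%----------------------------------------

\subsection{Height filtration and successive minima}
Throughout, $C$ is a smooth projective curve over an algebraically closed field $k$ of characteristic zero, and $K=k(C)$. Take a line bundle $\cL$ on a flat projective $C$-scheme $\mathcal X$ with generic fiber $X$. A point $x\in X(\Kb)$ is defined over some finite extension $K'=k(C')$, with $C'$ smooth and projective, and it extends to a $C$-morphism $\sigma:C'\to\mathcal X$. Its \emph{height} is
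\[
h_{\cL}(x)=\frac{\deg\sigma^*\cL}{[K':K]},
\]
which does not depend on $K'$. Write $Z_t\subseteq X$ for the Zariski closure of the points of height less than $t$. The family $(Z_t)_{t\in\R}$ is the \emph{height filtration}, and the values of $t$ at which it changes are the \emph{successive minima}. Among them are Zhang's minima $e_i=\inf\{t:\dim Z_t\geq\dim X-i+1\}$ \cite{Zhang}.

The filtration is known for N\'eron--Tate heights, for toric heights \cite{BPS} and, by the work of Fan, Luo and Qu \cite{FLQ}, for flag varieties. The last case is our subject. Fix a connected reductive group $G$ over $k$, a principal $G$-bundle $F$ on $C$, a parabolic subgroup $P$ and an antidominant character $\lambda$ of $P$. The line bundle $\cL_\lambda=F\times_Pk_\lambda$ on $F/P$ defines a height on $X=(F/P)_K$. The canonical reduction $F_Q$ of $F$ has a degree $\deg(F_Q)$, which is a rational cocharacter, and it divides $X$ into the Schubert cells
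\[
C_w=(F_Q\times_QQwP/P)_K,\qquad w\in W_Q\backslash W/W_P.
\]
The definitions are recalled in \S\ref{sub:groups} and \S\ref{sub:canonical}.

\begin{thmA}[Fan--Luo--Qu; Theorem \ref{thm:main} below]\label{thm:intro}
The height filtration of $h_{\cL_\lambda}$ is given, for every $t\in\R$, by
\[
Z_t=X\setminus\coprod_{\pair{\deg(F_Q)}{w\lambda}\geq t}C_w=\coprod_{\pair{\deg(F_Q)}{w\lambda}<t}C_w.
\]
\end{thmA}

This is \cite[Theorem 2.1]{FLQ}, where $\lambda$ is assumed to be strictly antidominant. We shall not need strictness.

\subsection{Galleries and ruled surfaces}
The proof in \cite{FLQ} has two parts.
\begin{itemize}
\item A lower bound for the height on $C_w$ is taken from Schieder's comparison of parabolic reductions \cite[\S4]{Schieder}.
\item The essential minimum of $\overline{C_w}$ is expressed as an asymptotic maximal slope by Balla\"y's theorem \cite{Ballay}. This slope is computed from the weights of Demazure modules and from the Harder--Narasimhan filtrations of associated vector bundles \cite[\S5]{Schieder}. The latter depend on the semistability theorem of Ramanan and Ramanathan \cite{RR}.
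\end{itemize}
Chen and Yuan \cite{CY} extend the theorem to positive characteristic along the same route.

We use none of these results. Instead we join a point $y\in C_w(\Kb)$ to a base flag $x_0$ by a gallery, that is, a chain of complete flags in which consecutive members lie on a projective line. Each of these lines is the generic fiber of a ruled surface. The two flags on it give two distinct curves, with a normalized intersection number $c_i\geq0$. Lemma \ref{lem:formula} expresses the height exactly as
\[
h_{\cL_\lambda}(y)=\pair{d(x_0)}{v\lambda}+\sum_i m_ic_i,\qquad m_i\geq0.
\]
Here $d(x_0)$ is the normalized degree of the base flag, $v\in W$ is the type of the gallery, and the $m_i$ depend only on $\lambda$ and on a reduced word for $v$. Ample curves on the ruled surfaces allow us to bring $d(x_0)$ close to $\deg(F_Q)$, and then to make all the $c_i$ small for a dense set of $y$. Both parts of the theorem therefore come from one formula. Apart from the existence and uniqueness of the canonical reduction, which the statement presupposes, we use only the basic structure theory of reductive groups and textbook results on surfaces.

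Several ideas are borrowed. Choosing an extremal Borel reduction and testing it along minimal parabolic subgroups is the method of Harder's reduction theory \cite{Harder}; see \cite[\S3]{Holla} for a related reduction to rank one. That method loses a constant depending on the genus. For vector bundles such losses are known to disappear over $\Kb$, by the absolute Siegel lemma of Roy and Thunder \cite{RT} and by the theorem of Parameswaran and Subramanian on asymptotic slopes \cite[Theorem 4.1]{PS}. Proposition \ref{prop:approx} is a statement of this kind for Borel reductions. The galleries are those of the Bott--Samelson construction \cite{Demazure}, and the ampleness computation is the classical one for ruled surfaces \cite[V.2]{Hartshorne}. Our contribution is the height formula, and the observation that with it these tools suffice for Theorem \ref{thm:intro}.

\subsection{Example: flags in a vector bundle}
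Let $F$ be the frame bundle of a vector bundle $E$ of rank $n$. A complete flag over $\Kb$ is a chain of subbundles $E_1\subset\dots\subset E_n$ of the pullback of $E$ to a cover $C'\to C$, say of degree $N$. Its normalized degree is $(d_1,\dots,d_n)$ with $d_i=\deg(E_i/E_{i-1})/N$. One step of a gallery replaces a single $E_i$ by a different subbundle $E_i'$. If the nonzero map $E_i'/E_{i-1}\to E_{i+1}/E_i$ has $Nc$ zeros, the effect on the degree is
\[
(d_i,d_{i+1})\longmapsto(d_{i+1}-c,\ d_i+c).
\]
So a step acts by a simple reflection, up to an error of known sign. The height formula adds up these errors.

%----------------------------------------
\section{Height filtrations and successive minima}
%----------------------------------------

We keep the setting of the introduction and abbreviate
\[
h=h_{\cL_\lambda},\qquad\delta=\deg(F_Q),\qquad\zeta_w=\pair{\delta}{w\lambda}.
\]
Since the cells $C_w$ partition $X$, Theorem \ref{thm:intro} reads as follows.

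\begin{thm}\label{thm:main}
For every $t\in\R$ we have $Z_t=\coprod_{\zeta_w<t}C_w$.
\end{thm}

\begin{cor}
The successive minima of $h$ are the numbers $\zeta_w$, and those of Zhang are $e_i=\min\{\zeta_w:\dim C_w\geq\dim X-i+1\}$.
\end{cor}

\subsection{Reductive groups and the Bruhat decomposition}\label{sub:groups}
Choose a maximal torus and a Borel subgroup $T\subseteq B\subseteq P$. The roots of $B$ are the positive ones, $\Delta$ is the set of simple roots and $W$ is the Weyl group. Parabolic subgroups are taken to contain $B$. Such a subgroup $R$ has a Levi factor $L_R\supseteq T$, with simple roots $\Delta_R$ and Weyl group $W_R$. Its character group $X(R)$ consists of the $W_R$-invariant elements of $X(T)$, and $X(T)_\Q=X(R)_\Q\oplus\Q\Delta_R$. That $\lambda$ is \emph{antidominant} means $\pair{\beta^\vee}{\lambda}\leq0$ for all roots $\beta>0$.

We use the following standard facts; see \cite[Chapter 8]{Springer} and \cite[Part II]{Jantzen}.
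\begin{itemize}
\item[(G1)] For $\alpha\in\Delta$, the minimal parabolic subgroup $P_\alpha=B\sqcup Bs_\alpha B$ satisfies $P_\alpha/B\simeq\mathbb P^1$. The line bundle $P_\alpha\times_Bk_\chi$ has degree $-\pair{\alpha^\vee}{\chi}$, and $B$ acts on $\operatorname{Lie}P_\alpha/\operatorname{Lie}B$ through $-\alpha$.
\item[(G2)] Let $v=s_1\cdots s_n$ be a reduced word, with $s_i=s_{\alpha_i}$, and put $\beta_i=s_1\cdots s_{i-1}\alpha_i$. Then $\beta_i>0$, $v^{-1}\beta_i<0$ and $BvB=Bs_1Bs_2\cdots Bs_nB$. Any two roots satisfy $|\pair{\beta^\vee}{\gamma}|\leq3$.
\item[(G3)] The double coset $QwP$ is the union of the $BvB$ with $v\in W_QwW_P$. The closure of $BvB$ is the union of the $BuB$ with $u\leq v$. Here the Bruhat order is generated by the relations $s_\beta v<v$ for roots $\beta>0$ with $v^{-1}\beta<0$.
\end{itemize}
The antidominance of $\lambda$ enters only through the inequality
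\begin{equation}\label{eq:sign}
\pair{\beta^\vee}{v\lambda}=\pair{(v^{-1}\beta)^\vee}{\lambda}\geq0\qquad\text{whenever }v^{-1}\beta<0.
\end{equation}

\subsection{The canonical reduction}\label{sub:canonical}
Reductions $F_R$ of $F$ to a parabolic subgroup $R$ correspond to sections of $F/R\to C$. The bundle $F$ is \emph{semistable} if $\deg(F_R\times_Rk_\chi)\leq0$ for all such reductions and all dominant $\chi\in X(R)$ trivial on the center of $G$. For every connected reductive $G$ and every $F$ there is exactly one pair $(Q,F_Q)$, the \emph{canonical reduction}, with the following two properties \cite{Behrend,BH}.
\begin{itemize}
\item[(C1)] The $L_Q$-bundle $F_Q\times_QL_Q$ is semistable.
\item[(C2)] If $\chi\in X(Q)$ is a nonempty sum of positive roots, then $\deg(F_Q\times_Qk_\chi)>0$.
\end{itemize}
Its degree $\delta$ is the linear form on $X(T)_\Q$ which vanishes on $\Delta_Q$ and sends $\chi\in X(Q)$ to $\deg(F_Q\times_Qk_\chi)$. As $W_Q$ fixes $\delta$ and $W_P$ fixes $\lambda$, the number $\zeta_w$ depends only on the double coset. Moreover
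\begin{equation}\label{eq:dominant}
\pair{\delta}{\beta}\geq0\qquad\text{for all roots }\beta>0.
\end{equation}
Indeed, for $\alpha\in\Delta\setminus\Delta_Q$, property (C2) applies to $\chi=\sum_{u\in W_Q}u\alpha$ and gives $\#W_Q\cdot\pair{\delta}{\alpha}>0$.

\subsection{Heights along galleries}
Write $F(\Kb)$ for the set of $\Kb$-points of the generic fiber of $F$, with the Zariski topology of $F_{\Kb}$. The group $G(\Kb)$ acts on it simply transitively. For a subvariety $A\subseteq G$ we write $xA$ for $xA(\Kb)$. With this notation,
\begin{equation}\label{eq:cell}
C_w(\Kb)=xQwP/P\qquad\text{for every }x\in F_Q(\Kb).
\end{equation}

For $\chi\in X(T)$, let $\cN_\chi$ be the line bundle $F\times_Bk_\chi$ on $F/B$. If $x\in F(\Kb)$ is defined over $K'=k(C')$, the flag $xB$ extends to a $C$-morphism $\sigma_x:C'\to F/B$. Define a rational cocharacter $d(x)$ by
\[
\pair{d(x)}{\chi}=h_{\cN_\chi}(xB)=\frac{\deg\sigma_x^*\cN_\chi}{[K':K]}.
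\]
Since $\cL_\lambda$ pulls back to $\cN_\lambda$, we have $h(xP)=\pair{d(x)}{\lambda}$.

We deduce Theorem \ref{thm:main} from two propositions, which are proved in \S\ref{sub:ruled} and \S\ref{sub:approx}.

\begin{prop}\label{prop:ruled}
Let $x\in F(\Kb)$ and $\alpha\in\Delta$. For every $y\in xP_\alpha$ there is a rational number $c(x,y)$ such that
\begin{equation}\label{eq:step}
d(y)=s_\alpha d(x)-c(x,y)\,\alpha^\vee.
\end{equation}
Moreover:
\begin{enumerate}
\item $c(x,y)\geq0$ for $y\in xBs_\alpha B$;
\item if $\eps>0$ and $\pair{d(x)}{\alpha}>-\eps$, then the points $y\in xBs_\alpha B$ with $c(x,y)<\eps$ are dense in $xP_\alpha$;
\item $\sup_{y\in xP_\alpha}\pair{d(y)}{\alpha}\geq0$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:approx}
There are points $x\in F_Q(\Kb)$ with $d(x)$ arbitrarily close to $\delta$ in the real vector space $\operatorname{Hom}(X(T),\R)$.
\end{prop}

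Fix a reduced word $v=s_1\cdots s_n$ for each $v\in W$, and let $\alpha_i,\beta_i$ be as in (G2). A \emph{gallery of type $v$} is a sequence $x_0,\dots,x_n$ in $F(\Kb)$ with $x_i\in x_{i-1}Bs_iB$. We put $c_i=c(x_{i-1},x_i)\geq0$. By (G2), when $x_0$ is fixed, the points $x_nP$ run through $x_0BvP/P$.

\begin{lem}[Height formula]\label{lem:formula}
A gallery of type $v$ satisfies
\begin{equation}\label{eq:telescope}
s_1\cdots s_i\,d(x_i)=d(x_0)+\sum_{j\leq i}c_j\beta_j^\vee\qquad(0\leq i\leq n).
\end{equation}
In particular,
\begin{equation}\label{eq:height}
h(x_nP)=\pair{d(x_0)}{v\lambda}+\sum_{i=1}^nm_ic_i,\qquad\text{where }m_i=\pair{\beta_i^\vee}{v\lambda}\geq0.
\end{equation}
\end{lem}

\begin{proof}
Apply $s_1\cdots s_i$ to $d(x_i)=s_id(x_{i-1})-c_i\alpha_i^\vee$. This gives
\[
s_1\cdots s_i\,d(x_i)=s_1\cdots s_{i-1}\,d(x_{i-1})+c_i\beta_i^\vee,
\]
and hence \eqref{eq:telescope}. Pairing the case $i=n$ with $v\lambda$ gives \eqref{eq:height}. The sign of $m_i$ comes from (G2) and \eqref{eq:sign}.
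\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $Y_t=\coprod_{\zeta_w<t}C_w$.

\emph{Step 1: $Y_t$ is closed.} If $\beta>0$ and $v^{-1}\beta<0$, then \eqref{eq:sign} and \eqref{eq:dominant} give
\[
\pair{\delta}{v\lambda}-\pair{\delta}{s_\beta v\lambda}=\pair{\beta^\vee}{v\lambda}\pair{\delta}{\beta}\geq0.
\]
So $v\mapsto\pair{\delta}{v\lambda}$ is non-decreasing for the Bruhat order. By (G3), the set $\bigcup_{\zeta_w<t}QwP$ is closed in $G$, and therefore $Y_t$ is closed in $X$.

\emph{Step 2: $Z_t\subseteq Y_t$.} Let $y\in C_w(\Kb)$ and $x_0\in F_Q(\Kb)$. By \eqref{eq:cell} and (G3), $y$ lies in $x_0BvP/P$ for some $v\in W_QwW_P$. Hence \eqref{eq:height} gives
\[
h(y)\geq\min_{v\in W_QwW_P}\pair{d(x_0)}{v\lambda}.
\]
Letting $d(x_0)$ tend to $\delta$, by Proposition \ref{prop:approx}, we get $h(y)\geq\zeta_w$. Thus all points of height less than $t$ lie in the closed set $Y_t$.

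\emph{Step 3: $Y_t\subseteq Z_t$.} Suppose that $\zeta_w<t$. Since $QwP$ is irreducible, there is a $v=s_1\cdots s_n$ in $W_QwW_P$ with $BvP$ dense in $QwP$. Choose $\eps>0$ so small that
\[
\zeta_w+\eps+\sum_{i=1}^n4^{i-1}\eps\,m_i<t.
\]
By Proposition \ref{prop:approx} and \eqref{eq:dominant}, there is an $x_0\in F_Q(\Kb)$ with $\pair{d(x_0)}{v\lambda}<\zeta_w+\eps$ and $\pair{d(x_0)}{\beta_i}>-\eps$ for all $i$. Let $\Sigma_i$ be the set of endpoints of the partial galleries $x_0,\dots,x_i$ of type $v$ such that $c_j<4^{j-1}\eps$ for all $j\leq i$. By \eqref{eq:height}, the image of $\Sigma_n$ in $X$ consists of points of height less than $t$.

If such a partial gallery ends at $x_{i-1}$, then pairing \eqref{eq:telescope} for $i-1$ with $\beta_i$ gives
\[
\pair{d(x_{i-1})}{\alpha_i}=\pair{d(x_0)}{\beta_i}+\sum_{j<i}c_j\pair{\beta_j^\vee}{\beta_i}>-\eps-3\sum_{j<i}4^{j-1}\eps=-4^{i-1}\eps.
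\]
So Proposition \ref{prop:ruled}(2) shows that $\overline{\Sigma_i}\supseteq\Sigma_{i-1}P_{\alpha_i}$. Right translations are homeomorphisms, whence $\overline{\Sigma_i}\supseteq\overline{\Sigma_{i-1}}P_{\alpha_i}$. By induction, $\overline{\Sigma_n}\supseteq x_0P_{\alpha_1}\cdots P_{\alpha_n}$. It follows that $Z_t$ contains $x_0BvP/P$, which is dense in $C_w$ by \eqref{eq:cell}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ruled}}\label{sub:ruled}
We need three facts about a smooth projective surface $S$.
\begin{itemize}
\item If $S$ is ruled, the classes of a section and of a fiber form a basis of $N^1(S)_\Q$ \cite[V.2.3]{Hartshorne}.
\item (Nakai--Moishezon) A divisor $H$ is ample if $H^2>0$ and $H\cdot\Gamma>0$ for every irreducible curve $\Gamma$ \cite[V.1.10]{Hartshorne}.
\item (Bertini) The general member of a very ample linear system is a smooth irreducible curve \cite[II.8.18, III.7.9.1]{Hartshorne}.
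\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:ruled}]
Let $x$ be defined over $K'=k(C')$, and put $N=[K':K]$ and $a=-\pair{d(x)}{\alpha}$. Pull back the $\mathbb P^1$-bundle $F/B\to F/P_\alpha$ along the map $C'\to F/P_\alpha$ induced by $\sigma_x$. The result is a ruled surface $S\to C'$, and $\sigma_x$ defines a section $D\subset S$. Let $f$ be $N$ times the class of a fiber. By (G1), the normal bundle of $D$ is $\sigma_x^*\cN_{-\alpha}$, so
\[
D^2=Na,\qquad D\cdot f=N,\qquad f^2=0.
\]
The pullback of $\cN_\chi$ to $S$ has numerical class
\begin{equation}\label{eq:class}
\cN_\chi\equiv\pair{d(x)}{s_\alpha\chi}\,f-\pair{\alpha^\vee}{\chi}\,D,
\end{equation}
because both sides have intersection number $-N\pair{\alpha^\vee}{\chi}$ with $f$ and $N\pair{d(x)}{\chi}$ with $D$.

The geometric generic fiber of $S\to C'$ is $xP_\alpha/B$. For $y\in xP_\alpha$, let $\Gamma_y\subset S$ be the closure of the image of $yB$. The $\Gamma_y$ are exactly the irreducible curves of $S$ other than the fibers, and $\Gamma_y=D$ if and only if $y\in xB$. The function field of $\Gamma_y$ has degree $f\cdot\Gamma_y$ over $K$, so $\pair{d(y)}{\chi}=(\cN_\chi\cdot\Gamma_y)/(f\cdot\Gamma_y)$. Therefore \eqref{eq:class} gives \eqref{eq:step}, with
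\[
c(x,y)=\frac{D\cdot\Gamma_y}{f\cdot\Gamma_y}.
\]
This number equals $a$ if $y\in xB$. Otherwise it is non-negative, since $D$ and $\Gamma_y$ are distinct irreducible curves. This proves (1).

Parts (2) and (3) both follow from the next claim.

\smallskip
\emph{Claim. Let $r\in\Q$ satisfy $a+2r>0$, and $c(x,y)+r>0$ for all $y\in xP_\alpha$. Then $c(x,y)=a+r$ for infinitely many $yB\in xP_\alpha/B$.}
\smallskip

Indeed, the class $H=D+rf$ has
\[
H^2=N(a+2r)>0,\qquad H\cdot f=N>0,\qquad H\cdot\Gamma_y=\big(c(x,y)+r\big)(f\cdot\Gamma_y)>0.
\]
So a multiple of $H$ is the class of a very ample divisor. Its linear system contains infinitely many irreducible curves. Each of them is a $\Gamma_y$ with $c(x,y)=(D\cdot H)/(f\cdot H)=a+r$, and the claim is proved.

In (2) we have $a<\eps$, so we can choose $r\in\Q$ with $\max(0,a)<a+r<\eps$. Then $r>0$ and $a+r>0$. As $c(x,y)$ is always non-negative or equal to $a$, the claim applies. An infinite subset of $xP_\alpha/B\simeq\mathbb P^1$ remains dense after removing the point $xB$, and its preimage is dense in $xP_\alpha$. This proves (2).

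Finally, $\pair{d(y)}{\alpha}=a-2c(x,y)$ by \eqref{eq:step}. If (3) fails, we can choose $r\in\Q$ with $a/2<a+r<\inf_yc(x,y)$. Then $c(x,y)+r>a+2r>0$ for all $y$. The claim produces a $y$ with $c(x,y)=a+r$, which is less than the infimum. This contradiction proves (3).
\end{proof}

\subsection{Proof of Proposition \ref{prop:approx}}\label{sub:approx}
Write $L=L_Q$ and $F_L=F_Q\times_QL$. We recall a well-known descent argument (compare \cite[\S7]{Behrend}).

\begin{lem}\label{lem:pullback}
If $K'=k(C')$ is a finite Galois extension of $K$, the pullback of $F_L$ to $C'$ is semistable.
\end{lem}

\begin{proof}
The canonical reduction of the pullback is a $C$-morphism $\sigma:C'\to F_L/R$, for some parabolic subgroup $R\subseteq L$. By uniqueness, $\sigma$ is invariant under $\operatorname{Gal}(K'/K)$. So it comes from a reduction $F_R$ of $F_L$ over $C$. Suppose that $R\neq L$, and let $\chi$ be the sum of the roots of the unipotent radical of $R$. It is a dominant character of $R$, trivial on the center of $L$. The degree of $F_R\times_Rk_\chi$ is positive by (C2) for $\sigma$, and this contradicts the semistability of $F_L$. Hence $R=L$, and (C1) for $\sigma$ is the assertion.
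\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
For $\chi\in X(Q)$, the restriction of $\cN_\chi$ to $F_Q/B$ is the pullback of the line bundle $F_Q\times_Qk_\chi$ on $C$. Hence $d(x)$ agrees with $\delta$ on $X(Q)$ for all $x\in F_Q(\Kb)$. It remains to make $\pair{d(x)}{\alpha}$ close to $0$ for all $\alpha\in\Delta_Q$.

Let $\theta=\sum_{\alpha\in\Delta_Q}n_\alpha\alpha$ be the sum of the positive roots of $L$. For $\alpha\in\Delta_Q$ we have $n_\alpha\geq1$ and $\pair{\alpha^\vee}{\theta}=2=\pair{\alpha^\vee}{\alpha}$. Any $x\in F_Q(\Kb)$ is defined over a finite Galois extension $k(C')$ of $K$, and $\sigma_x:C'\to F_Q/B=F_L/(B\cap L)$ is a Borel reduction of the pullback of $F_L$. Since $\theta$ is dominant for $L$ and trivial on its center, Lemma \ref{lem:pullback} gives
\begin{equation}\label{eq:theta}
\pair{d(x)}{\theta}=\sum_{\alpha\in\Delta_Q}n_\alpha\pair{d(x)}{\alpha}\leq0.
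\end{equation}

Given $\eps>0$, we can therefore choose $x\in F_Q(\Kb)$ with $\pair{d(x)}{\theta}$ within $\eps$ of its supremum over $F_Q(\Kb)$. Let $\alpha\in\Delta_Q$ and $y\in xP_\alpha\subseteq F_Q(\Kb)$. By \eqref{eq:step}, $d(y)-d(x)$ is a multiple of $\alpha^\vee$, so
\[
\pair{d(y)-d(x)}{\alpha}=\pair{d(y)-d(x)}{\theta}\leq\eps.
\]
Taking the supremum over $y$ and using Proposition \ref{prop:ruled}(3), we find $\pair{d(x)}{\alpha}\geq-\eps$. This holds for every $\alpha\in\Delta_Q$, so \eqref{eq:theta} yields
\[
-\eps\leq\pair{d(x)}{\alpha}\leq\eps\sum_{\gamma\in\Delta_Q}n_\gamma\qquad(\alpha\in\Delta_Q).
\]
As $\eps$ is arbitrary, the proposition follows.
\end{proof}

\begin{rem}
Characteristic zero was used only to choose a Galois field of definition in the proof of \eqref{eq:theta}. In characteristic $p$, that inequality still holds if $F_L$ stays semistable on every finite cover of $C$, that is, if $F_Q$ is strongly canonical. The argument above therefore also proves the theorem of Chen and Yuan \cite[Theorem 3.1]{CY}.
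\end{rem}

%----------------------------------------
\end{document}
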